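\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\medskip}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \textit{#2}\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Existence of Quasi-static Evolutions in 2D Elastic Contact Problems\\ with Arbitrarily Large Coulomb Friction}
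\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quasi-static contact problem of plane isotropic elasticity, with the Signorini conditions and the local Coulomb law, can be solved for \emph{every} friction coefficient, when the contact face is flat and the obstacle is real-analytic. Neither law is regularized. The solution is a limit of the usual time-stepping scheme, described with a clock that lets the load pause during spontaneous transitions. It obeys Coulomb's law at every instant and almost every point. Earlier existence theorems rest on a bound for the displacement increment in terms of the load increment, which can fail for large friction. We replace it with a rigidity theorem: under a fixed load, the body cannot move without dissipating energy. We also prove, for every friction coefficient, that the contact pressure belongs to $L^r$ for some $r>1$ and that the contact zone is a finite union of intervals.
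\end{abstract}

\section{Introduction}

An elastic body is pressed against a rigid obstacle by slowly varying forces, and rubs on it according to Coulomb's law. Whether the resulting evolution problem has a solution is a question that goes back to Duvaut and Lions~\cite{DL}. To our knowledge, every published answer requires the friction coefficient to lie below some threshold. The most recent one is due to Ballard and Iurlano~\cite{BI2}, in dimension two. Their condition~$\mathscr{C}$ guarantees that the displacement varies no faster than a multiple of the load. They show that, without it, the displacement can jump under a continuous load, and they interpret these jumps as the onset of friction-induced vibrations. The regime that matters for this phenomenon is thus the one in which existence is unknown. Ballard and Iurlano conjecture that solutions of bounded variation still exist there. They point out that an unconditional existence theorem must come before any classification of the loads that produce jumps.

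This paper proves an existence theorem with no condition on the friction coefficient (Theorem~\ref{th:main}). The body is a bounded isotropic plane body with a flat contact face. The obstacle has an arbitrary real-analytic profile, so that contact intervals may appear, merge, split and vanish. The load and the initial state are not assumed to be small. The solution is right-continuous, with left limits, in the energy space. Equilibrium, the contact conditions and the friction law hold at all instants, and each jump solves the incremental problem.

The theorem differs from the conjecture of~\cite{BI2} in three respects. The data are more special near the contact face. We do not prove that the solution has bounded variation. Finally, a spontaneous transition under a fixed load need not be a single jump: it may combine jumps and continuous sliding, and it is described by letting the load pause. When our solution has bounded variation, it solves the problem of~\cite{BI2} for the paused load (Proposition~\ref{pr:BV}). Under condition~$\mathscr{C}$, the pauses can be removed.

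\subsection{Formulation of the problem}

The body occupies $\Omega\subset\R^2$. It is clamped on a part $\Gamma_U$ of its boundary, loaded on a part $\Gamma_T$, and may touch the obstacle on a part $\Gamma_C$. Let $\boldsymbol{\sigma}(\bu)=\boldsymbol{\Lambda}\boldsymbol{\varepsilon}(\bu)$ be the stress of the displacement $\bu$. On $\Gamma_C$, write $p$ for the pressure, $q$ for the tangential traction and $w$ for the tangential displacement. The current gap is $h=g-u_{\rm n}$, where $g$ is the initial gap. Given forces $\mathbf{F}(s)$, $\mathbf{T}(s)$, $s\in[0,S]$, and a friction coefficient $f>0$, one looks for $\bu(s)$, with prescribed initial value, such that formally:
\begin{equation}
\label{eq:formal}
\left\{\quad
\begin{aligned}
&\operatorname{div}\boldsymbol{\sigma}(\bu)+\mathbf{F}=\mathbf{0} &&\text{in }\Omega,\\
&\bu=\mathbf{0} &&\text{on }\Gamma_U,\\
&\boldsymbol{\sigma}(\bu)\mathbf{n}=\mathbf{T} &&\text{on }\Gamma_T,\\
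&h\ge0,\qquad p\ge0,\qquad ph=0 &&\text{on }\Gamma_C,\\
&|q|\le fp,\qquad q\dot w+fp|\dot w|=0\qquad &&\text{on }\Gamma_C.
\end{aligned}
\right.
\end{equation}
In the \emph{incremental problem}, the load is fixed and $\dot w$ is replaced with $w-w^\circ$, for a given $w^\circ$.

\subsection{Historical background}

For small friction, the incremental problem was solved by Ne\v{c}as, Jaru\v{s}ek and Haslinger~\cite{NJH}, Jaru\v{s}ek~\cite{Jar}, and Eck and Jaru\v{s}ek~\cite{EJ}. Ballard and Iurlano~\cite{BI1} removed the restriction in plane isotropic elasticity, and we use their theorem at each time step. The passage to continuous time was made by Andersson~\cite{And} and by Rocca and Cocu~\cite{RC} for small friction, and in~\cite{BI2} under condition~$\mathscr{C}$. These proofs bound the increment of the displacement by the increment of the load. Klarbring's example~\cite{Kla} shows that such a bound can fail for large friction, even with two degrees of freedom.

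Resolving a discontinuity by a change of clock is a familiar device. It appears in~\cite{MSGM} for friction with two degrees of freedom, and in~\cite{EM,MRS} for rate-independent systems. Barriers and viscosity solutions have been used for scalar models of dry friction and pinning in~\cite{CDS,FKP}. Without friction, the finiteness of the number of contact intervals for analytic data goes back to Lewy~\cite{Lew}; see Kinderlehrer~\cite{Kin} for plane elasticity.

\subsection{General overview of the strategy}

For large $f$, the only estimate in time at our disposal is the energy balance. It controls $\iint p|\dot w|$, and says nothing about motion at places where the pressure is small. The discrete solutions could therefore oscillate faster and faster at no cost. Theorem~\ref{th:rigid} excludes this. Its proof has three parts.
\begin{itemize}
\item The friction cone confines the Cauchy transform of the pressure to a sector whose opening is less than $\pi$, however large $f$ is. This gives compactness in space. It also gives a factorization, modelled on that of generalized Nevanlinna functions~\cite{DLLS}, which shows that the contact is \emph{firm} except at finitely many points (Section~\ref{sec:states}).
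\item Points of firm contact cannot move without dissipation. Indeed, the tangential displacement is semiconvex wherever it slips forward. This allows us to use the sliding paraboloids of the Alexandrov--Bakelman--Pucci method~\cite{CC,Sav} (Section~\ref{sec:frozen}).
\item A motion without dissipation could then only come from the exceptional points, such as the edges of the contact zone. A moving edge carries no stress singularity. This leads to an Abel equation, in the spirit of Bueckner's weight functions~\cite{Bue}, which shows that the edges release too little energy to sustain the motion (Section~\ref{sec:edges}).
\end{itemize}
In Section~\ref{sec:proof}, we pass to the limit in the friction law by means of a maximum principle.

\section{Setting of the problem and main results}

\subsection{Geometry and traces}

The open set $\Omega\subset\R^2$ is bounded, connected and of class $C^{1,1}$. The sets $\Gamma_U$, $\Gamma_T$, $\Gamma_C$ are disjoint and open in $\partial\Omega$, their closures cover $\partial\Omega$, and $\Gamma_U\neq\emptyset$. The tensor $\boldsymbol{\Lambda}\in W^{1,\infty}(\Omega)$ is isotropic at each point and uniformly positive definite on symmetric matrices. We set:
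\[
V:=\bigl\{\bu\in H^1(\Omega;\R^2)\bigm|\bu=\mathbf{0}\text{ on }\Gamma_U\bigr\},\qquad
a(\bu,\bv):=\int_\Omega\boldsymbol{\varepsilon}(\bu):\boldsymbol{\Lambda}\boldsymbol{\varepsilon}(\bv),\qquad \|\bu\|^2:=a(\bu,\bu).
\]
A load $\ell=(\mathbf{F},\mathbf{T})$ acts by $\langle\ell,\bv\rangle:=\int_\Omega\mathbf{F}\cdot\bv+\int_{\Gamma_T}\mathbf{T}\cdot\bv$. The friction coefficient is an \emph{arbitrary constant} $f>0$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $\Gamma_C=I\times\{0\}$, with $I:=\left]-1,1\right[$. In some neighborhood $\mathscr{N}$ of $\overline{\Gamma}_C$ that does not meet $\overline{\Gamma}_U$, the set $\Omega$ coincides with $\{x_2>0\}$ and the Lam\'e coefficients $\lambda,\mu$ are constant.
\item[(H2)] The function $g$ is real-analytic on $[-1,1]$.
\item[(H3)] The load $\ell:[0,S]\to\mathscr{L}$ is continuous and has bounded variation. Here $\mathscr{L}$ is the space of those $(\mathbf{F},\mathbf{T})\in L^2(\Omega;\R^2)\times L^2(\Gamma_T;\R^2)$ such that, in $\mathscr{N}$, the force $\mathbf{F}$ is a constant vector (the weight, for instance) and $\mathbf{T}$ vanishes.
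\end{itemize}
We choose the unit of stress so that $\lambda+2\mu=2\mu(\lambda+\mu)$, and we set:
\[
\beta:=\frac{\mu}{\lambda+2\mu}\in\left]0,1\right[,\qquad\theta:=\arctan(\beta f)\in\left]0,\pi/2\right[.
\]

A pair $\zeta=(\bu,\ell)\in V\times\mathscr{L}$ is an \emph{equilibrium} if there are $p,q\in H^{-1/2}(\R)$, supported in $\overline I$, such that:
\begin{equation}
\label{eq:equil}
\forall\bv\in V,\qquad a(\bu,\bv)=\langle\ell,\bv\rangle+\langle q,\bv\cdot\mathbf{e}_1\rangle+\langle p,\bv\cdot\mathbf{e}_2\rangle .
\end{equation}
Fix a small $\delta\in\left]0,1\right[$. Let $I_\delta:=\left]-1-\delta,1+\delta\right[$, and let $R\subset\mathbb{C}$ be the rectangle $I_\delta+i\left]-\delta,\delta\right[$. Fix $\chi\in C_c^\infty(I_{2\delta};[0,1])$ equal to $1$ on $I_\delta$. The gap and the tangential displacement are regarded as functions on $\R$:
\[
h:=\chi\,(g+\bu\cdot\mathbf{e}_2),\qquad w:=\chi\,\bu\cdot\mathbf{e}_1 .
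\]
Any index or argument carried by $\zeta$ is passed on to $\bu,p,q,h,w$. A prime on a function denotes the derivative in space. We use the Hilbert and Cauchy transforms:
\[
\cH\varphi(x):=\frac1\pi\,\text{p.v.}\!\int\frac{\varphi(y)}{y-x}\dd y,\qquad
\cS\varphi(z):=\frac1\pi\int\frac{\varphi(y)}{y-z}\dd y .
\]
The boundary values from above and below are $(\cS\varphi)^\pm=\cH\varphi\pm i\varphi$. We have $\cH^2=-\text{Id}$, and $|D|\varphi:=-\cH\varphi'$ is the half-Laplacian.

\begin{lemm}
\label{le:NtD}
Let $\delta$ be small enough. For every equilibrium, the distributions $a_1,a_2$ defined by:
\begin{equation}
\label{eq:NtD}
h'=\cH p+\beta q+a_1,\qquad w'=\cH q-\beta p+a_2,
\end{equation}
belong to $H^2(\R)$, and their restrictions to $I_\delta$ extend to bounded holomorphic functions on $R$. For both norms, they are continuous affine functions of $\zeta$. Moreover,
\begin{equation}
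\label{eq:DtN}
(1-\beta^2)p=|D|h+\beta w'+c_1,\qquad(1-\beta^2)q=|D|w-\beta h'+c_2,
\end{equation}
with $c_1:=\cH a_1-\beta a_2$ and $c_2:=\cH a_2+\beta a_1$.
\end{lemm}

\proof The displacement of the half-plane loaded by $p,q$ has locally finite energy, and its traces satisfy~\eqref{eq:NtD} with $a_1=a_2=0$ \cite[Chapter~2]{Joh}. Subtract it from $\bu$. Subtract also a quadratic field that balances the constant force $\mathbf{F}$ and has no traction on $\{x_2=0\}$. The remainder solves the homogeneous Lam\'e system in $\Omega\cap\mathscr{N}$, with no traction on the flat boundary. Its complex potentials continue by reflection across that boundary~\cite{Mus}. Its trace is therefore holomorphic in a fixed complex neighborhood of $\overline I$, where it is controlled by the $H^1$ norm. This proves the claims on $I_\delta$. Away from $\overline I$, all the terms in~\eqref{eq:NtD} are smooth, and they are $O(1/|x|)$ together with their derivatives. Applying $\cH$ to~\eqref{eq:NtD} gives~\eqref{eq:DtN}.\qed

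In particular, if $h=0$ on an open interval $J$, then:
\begin{equation}
\label{eq:local}
(1-\beta^2)p=\beta w'+b\quad\text{on }J,\qquad b(x):=c_1(x)-\frac1\pi\int\frac{h(y)}{(x-y)^2}\dd y .
\end{equation}
Among such equilibria, $b$ is a Lipschitz function of $\zeta$ with values in $C^1(J')$, for each compact interval $J'\subset J$.

\subsection{Admissible states and the incremental problem}

A \emph{state} is an equilibrium such that:
\[
p\ge0,\qquad h\ge0\ \text{ on }I,\qquad\langle p,h\rangle=0,\qquad|q|\le fp .
\]
Thus $p$ and $q$ are finite measures. They have no atoms, since they belong to $H^{-1/2}$. In the notation of~\cite{BI2}, $(\bu,\ell)$ is a state if and only if $\bu\in\mathscr{A}(\mathbf{F},\mathbf{T},f)$. The \emph{contact zone} is $Z=Z(\zeta):=\operatorname{supp}p$.

\begin{theo}[Ballard and Iurlano {\cite[Theorem 2.13]{BI1}}]
\label{th:incr}
For every $\ell\in\mathscr{L}$ and every $w^\circ\in H^{1/2}(I)$, there is a state $(\bu,\ell)$ such that $\langle q,w-w^\circ\rangle+f\langle p,|w-w^\circ|\rangle=0$.
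\end{theo}

Our first result is that all states are more regular than their definition requires. We fix once and for all an exponent $r$ with:
\[
1<r<\frac{2\pi}{\pi+2\theta}.
\]

\begin{theo}
\label{th:reg}
The contact zone of a state is a finite union of compact intervals. Moreover, $p,q\in L^r(\R)$, $h,w\in W^{1,r}(\R)$, and $h\in C^{1,1-1/r}(J)$ for every compact interval $J\subset I$. The corresponding norms are bounded on bounded sets of states.
\end{theo}

The bound on $r$ matches the singularity $x^{-1/2-\theta/\pi}$ of the classical sliding flat punch~\cite{Joh}.

The friction cone is described by $q-fp\le0\le q+fp$. Forward slip requires $q+fp=0$, and backward slip requires $q-fp=0$. By~\eqref{eq:DtN}:
\begin{equation}
\label{eq:Lpm}
q\pm fp=L_\pm w+b_\pm,\qquad L_\pm:=\frac{|D|\pm f\beta\,\partial_x}{1-\beta^2},\qquad
b_\pm:=\frac{c_2-\beta h'\pm f(|D|h+c_1)}{1-\beta^2}.
\end{equation}
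By Theorem~\ref{th:reg}, the functions $b_\pm$ are locally H\"older continuous in $I$. As we shall see, the operators $L_\pm$ obey the maximum principle for every $f$.

\subsection{The quasi-static problem and statement of the existence result}

Since no velocity is available, the friction law has to be written in terms of increments. We write it in two ways: pointwise, and by comparison with barriers. An upper barrier is a profile of tangential displacement that the forces never push forward.

\begin{defi}[Barriers]
\label{de:barrier}
Let $\zeta(\tau)$, $\tau\in[\tau_1,\tau_2]$, be states, and let $J$ be an open interval with $\overline J\subset I$. A function $B\in H^{1/2}(\R)+\R$ is an \emph{upper barrier} on $J\times[\tau_1,\tau_2]$ if $B\ge w(\tau_1)$ on $\R$ and, for all $\tau\in[\tau_1,\tau_2]$:
\[
B\ge w(\tau)\ \text{ on }\R\setminus J,\qquad L_+B+b_+(\tau)\ge0\ \text{ in the sense of distributions in }J.
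\]
\emph{Lower barriers} are defined by reversing the three inequalities and using $L_-$, $b_-$.
\end{defi}

\begin{defi}[Quasi-static evolution]
\label{de:evol}
Let $(\bu_0,\ell(0))$ be a state. A \emph{quasi-static evolution} starting from $\bu_0$ consists of a continuous nondecreasing surjection $s:[0,\bar\tau]\to[0,S]$ and a function $\bu:[0,\bar\tau]\to V$, right-continuous with left limits, such that $\bu(0)=\bu_0$ and:
\begin{itemize}
\item[(i)] For every $\tau$, the pair $\zeta(\tau):=\bigl(\bu(\tau),\ell(s(\tau))\bigr)$ is a state.
\item[(ii)] For every $\tau<\bar\tau$ and almost every $x\in I$, there is $e>0$ such that:
\[
\forall\tau'\in[\tau,\tau+e],\qquad q(\tau,x)\bigl(w(\tau',x)-w(\tau,x)\bigr)+fp(\tau,x)\bigl|w(\tau',x)-w(\tau,x)\bigr|=0.
\]
\item[(iii)] For every $\tau>0$, $\ q(\tau)\bigl(w(\tau)-w(\tau-)\bigr)+fp(\tau)\bigl|w(\tau)-w(\tau-)\bigr|=0$ almost everywhere.
\item[(iv)] Every upper (resp.\ lower) barrier $B$ on a set $J\times[\tau_1,\tau_2]$ satisfies $w(\tau)\le B$ (resp.\ $w(\tau)\ge B$) for all $\tau\in[\tau_1,\tau_2]$.
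\end{itemize}
\end{defi}

Condition~(ii) is Coulomb's law. A point whose traction lies inside the cone stays at rest for a while, and a point whose traction is nonzero can only move against it. Condition~(iii) is the jump condition of~\cite{BI2}. The exceptional set in~(ii) depends on $\tau$, and condition~(iv) is a strengthening that has no exceptional set. We shall see that~(i) and~(iv) imply~(ii).

The energy of a state and the energy dissipated along an evolution are:
\[
\cE(\zeta):=\tfrac12\|\bu\|^2-\langle\ell,\bu\rangle,\qquad
\cD(\tau):=\cE(\zeta(0))-\cE(\zeta(\tau))-\int_0^\tau\bigl\langle{\rm d}(\ell\circ s),\bu\bigr\rangle .
\]

\begin{theo}
\label{th:main}
Assume \emph{(H1)--(H3)}. For every friction coefficient $f>0$ and every state $(\bu_0,\ell(0))$, there exists a quasi-static evolution starting from $\bu_0$. Its dissipated energy $\cD$ is nondecreasing, and there is a modulus of continuity $\varpi$ such that:
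\begin{equation}
\label{eq:modulus}
\forall\tau_1\le\tau_2,\qquad\|\bu(\tau_2)-\bu(\tau_1)\|\le\varpi\bigl(s(\tau_2)-s(\tau_1)+\cD(\tau_2)-\cD(\tau_1)\bigr).
\end{equation}
\end{theo}

The proof shows that the time-stepping scheme converges to such an evolution along a subsequence, whichever incremental solutions are selected.

To return to the original time, assign to each time the value of $\bu$ at the last $\tau$ that corresponds to it. The resulting function is right-continuous with left limits, and satisfies~(i) and~(ii). There are at most countably many pauses, possibly including one at time $0$. During a pause, the body follows an evolution under a fixed load.

\begin{prop}
\label{pr:BV}
If a quasi-static evolution $\bu$ has bounded variation in $V$, then it is a solution in the sense of \cite[Definition~2.6]{BI2} for the load $\ell\circ s$.
\end{prop}

\proof Let $\nu$ be the variation measure of $\dot\bu$, and let $v(\tau)\in H^{1/2}(I)$ be the tangential trace of ${\rm d}\dot\bu/{\rm d}\nu$. Given~(i), the definition in~\cite{BI2} amounts to:
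\[
\int_I\bigl(q(\tau)v(\tau)+fp(\tau)|v(\tau)|\bigr)=0\qquad\text{for $\nu$-almost every }\tau.
\]
At the atoms of $\nu$, this is~(iii). At $\nu$-almost every other $\tau$, Lebesgue's differentiation theorem in the variable $\nu([0,\tau])$ shows that $(w(\tau+e)-w(\tau))/\nu(\left]\tau,\tau+e\right])\to v(\tau)$ in $H^{1/2}(I)$ as $e\to0+$. A subsequence converges almost everywhere. The identity in~(ii) is positively homogeneous in the increment, so it passes to the limit.\qed

Under condition~$\mathscr{C}$, the increments of the scheme are bounded by those of the load \cite[Proposition~2.8]{BI2}. Our evolution then has bounded variation and is constant during the pauses, so it is a solution in the original time.

\section{Structure of the states}
\label{sec:states}

In this section, $C$ denotes constants that are uniform on bounded sets of states, and $\mathbb{C}_+$ is the upper half-plane. We need a local form of a classical estimate on conjugate functions \cite[Chapter~III]{Gar}.

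\begin{lemm}
\label{le:sector}
Let $E:\mathbb{C}_+\to\mathbb{C}_+$ be holomorphic. Assume that, almost everywhere on an open interval $J$, $\arg E^+$ lies in a fixed subinterval of $[0,\pi]$ of length $\alpha<\pi/r$. Then, for every compact interval $J'\subset J$:
\[
\sup_{0<y<1}\int_{J'}|E(x+iy)|^{\pm r}\dd x\le C(J,J',\alpha,r)\,|E(i)|^{\pm r}.
\]
\end{lemm}

\proof With $\vartheta:=\arg E^+$, we have $E(z)=|E(i)|\exp\frac1\pi\int\bigl(\frac1{y-z}-\frac y{1+y^2}\bigr)\vartheta(y)\dd y$. Outside $J$, replace $\vartheta$ with the midpoint $\vartheta_0$ of the given subinterval. This defines a function $\tilde E$ whose modulus is comparable to $|E|$ on $J'+i\left]0,1\right[$. The harmonic function $\re(e^{-i\vartheta_0}\tilde E)^{\pm r}$ is at least $\cos(r\alpha/2)|\tilde E|^{\pm r}$. Being positive, it has integrals over $J'+iy$ that are controlled by its value at $i$.\qed

\subsection{Proof of Theorem~\ref{th:reg}}

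We may assume $p\ne0$. The components of $\R\setminus Z$ are called \emph{free intervals}. We set:
\[
\Phi:=\cS p,\qquad\Psi:=\Phi+a_1 .
\]

\step{1}{The gap on the free intervals.}
By~\eqref{eq:NtD}, on $I_\delta$ the function $h$ is the sum of $\frac1\pi\int\log\frac1{|x-y|}\dd p(y)$ and a continuous function. We use this lower semicontinuous representative. The average of $\log\frac{1}{|\cdot-y|}$ over an interval ending at $x$ is at most $\log\frac1{|x-y|}+C$. Hence $h$ is everywhere the limit of its one-sided averages. It follows that $h\ge0$ on $\overline I$ and, by mollification, that $\int h\dd p=\langle p,h\rangle=0$. By lower semicontinuity, $h=0$ on $Z$.

Let $x\in I$ belong to a free interval $\left]a,b\right[$. Then:
\[
h'(x)=\Psi(x),\qquad h''(x)=\frac1\pi\int\frac{{\rm d}p(y)}{(y-x)^2}+a_1'(x)\ge-C .
\]
So $h$ is semiconvex and nonnegative on $I\cap\left]a,b\right[$, and it tends to $0$ at $a$ and at $b$ when they are finite. Therefore:
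\begin{equation}
\label{eq:slope}
h'(x)\ge-C(x-a)\ \text{ if $a$ is finite},\qquad h'(x)\le C(b-x)\ \text{ if $b$ is finite}.
\end{equation}
Moreover, each bounded free interval contains a maximum point $x_*$ of $h$, at which:
\begin{equation}
\label{eq:max}
\Psi(x_*)=0,\qquad\Psi'(x_*)\le0 .
\end{equation}

\step{2}{There are finitely many free intervals.}
Otherwise, they accumulate at some $x_0\in Z$. Let $\rho:=\delta/5$. Take $n$ distinct points $x_1,\dots,x_n$ as in~\eqref{eq:max}, within distance $\rho$ of $x_0$, and set $P(z):=\prod_{k=1}^n(z-x_k)^2$. By~\eqref{eq:max}, the residues of $\Psi/P$ at these points are nonpositive. The residues of $z\mapsto 1/((y-z)P(z))$ at the same points add up to $1/P(y)$. Hence:
\[
\frac1\pi\int\frac{{\rm d}p}{P}\le\biggl|\frac1{2\pi i}\oint_{|z-x_0|=4\rho}\frac{a_1}{P}\dd z\biggr|\le C(3\rho)^{-2n}.
\]
On $[x_0-\rho,x_0+\rho]$ we have $P\le(2\rho)^{2n}$, so this interval has $p$-measure at most $C(2/3)^{2n}$. Letting $n\to\infty$ contradicts $x_0\in Z$. Thus $Z$ is a finite union of compact intervals. None of them is a point, since $p$ has no atoms.

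\step{3}{The $L^r$ estimate.}
The harmonic function $\re(\Psi-i\beta\cS q)$ has the distributional boundary value $h'$. It therefore extends continuously by $0$ to the interior of $Z$. Taking nontangential limits gives, almost everywhere on $Z$:
\begin{equation}
\label{eq:sector}
\Psi^+=-\beta q_{\rm ac}+ip_{\rm ac},\qquad\text{hence}\qquad|\re\Psi^+|\le\beta f\,\im\Psi^+ ,
\end{equation}
where $p_{\rm ac},q_{\rm ac}$ are the densities of the absolutely continuous parts. On the bounded free intervals, $|\Phi|\le C$ by~\eqref{eq:slope}. To the left of $Z$, the function $\Phi$ is positive and increasing. If $\min Z>-1$, it is also bounded there by $C$, again by~\eqref{eq:slope}. Symmetrically, $\Phi$ is negative to the right of $Z$, and bounded there if $\max Z<1$.

For a large uniform constant $C_0$, the boundary argument of $\Phi+iC_0$ therefore lies in $[0,\frac\pi2+\theta]$ on $\left]-\infty,1\right[$, and in $[\frac\pi2-\theta,\pi]$ on $\left]-1,+\infty\right[$. Also $|\Phi(i)|\le\langle p,1\rangle\le C$. By Lemma~\ref{le:sector}, the functions $\Phi(\cdot+iy)$, $0<y<1$, are bounded in $L^r(-2,2)$. Their imaginary parts converge to $p$ as $y\to0$, so $\|p\|_{L^r}\le C$. The bounds on $q,h,w$ follow from $|q|\le fp$ and~\eqref{eq:NtD}.

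\step{4}{The H\"older estimate.}
Let $a\in I$ be the left end of a component of $Z$. Write $\Phi=\Phi_L+\Phi_R$, where $\Phi_L$ comes from the part of $p$ to the left of $a$. If $\Phi_L\ne0$, the free interval ending at $a$ is bounded. Then~\eqref{eq:max} gives $0\le\Phi_L'\le\Phi'(x_*)\le C$ on $[x_*,1]$, and hence also $|\Phi_L|\le C$ there. We have $h'(a-)\le0$ by~\eqref{eq:slope}. By monotone convergence:
\begin{equation}
\label{eq:Dini}
\int\tilde p\le C,\qquad\text{where }\ \tilde p(y):=\frac{p(y)}{y-a}\,\mathbf{1}_{y>a}.
\end{equation}
Since $\cS\tilde p(z)=(\Phi_R(z)-\Phi_R(a))/(z-a)$, and $\Phi_L+a_1$ is Lipschitz on $[a,1]$, formulas~\eqref{eq:slope} and~\eqref{eq:sector} give, almost everywhere on $\left]a,1\right[$:
\[
\re(\cS\tilde p)^+(x)\ge\frac{\re\Psi^+(x)-h'(a-)}{x-a}-C\ge\frac{|h'(a-)|}{x-a}-\beta f\tilde p(x)-C .
\]
To the left of $a$, $\cS\tilde p$ is positive. So, for $C_0$ large, the boundary argument of $\cS\tilde p+iC_0$ lies in $[0,\frac\pi2+\theta]$ on $\left]-\infty,1\right[$. Lemma~\ref{le:sector} bounds $(\cS\tilde p)^+$, and thus $\tilde p$, in $L^r(-1,1-\rho)$ for each $\rho>0$. The last display then forces $h'(a-)=0$.

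The same argument applies at the right ends. By H\"older's inequality, $|h''(x)|\le C\operatorname{dist}(x,Z)^{-1/r}$ for $x\notin Z$ in a given compact subset of $I$. Since $h'$ vanishes in the interior of $Z$ and at the ends that lie in $I$, the H\"older estimate follows by integration.\qed

\subsection{Points of firm contact}

Fix a constant $R_0$. Let $\cK$ be the set of states $(\bu,\ell)$ with $\|\bu\|\le R_0$ and with load in $\ell([0,S])$, endowed with the metric of $V\times\mathscr{L}$. It is closed. Since $L^r(I)$ is compactly embedded in $H^{-1/2}(\R)$, Theorem~\ref{th:reg} shows that $\cK$ is \emph{compact}. It also shows that the following maps are continuous on $\cK$: the maps $\zeta\mapsto h,w$ for uniform convergence, the maps $\zeta\mapsto b_\pm$ for locally uniform convergence in $I$, and the maps $\zeta\mapsto p,q$ for weak convergence in $L^r$.

Let $\zeta\in\cK$ with $p\ne0$. Then $\Psi$ is not identically zero, so $\Psi^+\neq0$ almost everywhere. Since $\im\Psi^+=p\geq0$, we can define:
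\[
\vartheta:=\arg\Psi^+\in[0,\pi]\ \text{ on }I_\delta,\qquad E:=\exp\cS(\vartheta\mathbf{1}_{I_\delta}),\qquad A:=\Psi/E .
\]
The function $E$ maps $\mathbb{C}_+$ into itself, its boundary argument on $I_\delta$ is $\vartheta$, and $\bigl|\log|E(i)|\bigr|\le C$.

\begin{prop}
\label{pr:factor}
The function $A$ extends holomorphically to $R$ and is nonnegative on $I_\delta$. It vanishes somewhere in each bounded free interval. For locally uniform convergence in $R$, it depends continuously on $\zeta\in\cK\cap\{p\ne0\}$.
\end{prop}

\proof We use the following fact~\cite{HS,NN}: a function of the Hardy class of exponent $1/2$ in the disc, with nonnegative boundary values almost everywhere on an open arc, continues holomorphically across that arc. For completeness, write the function as $BF^2$, where $B$ is a Blaschke product and $F$ is in the Hardy class of exponent $1$. Then $BF=\overline F$ on the arc. So $F+BF$ and $i(F-BF)$ are real there, and they continue by reflection.

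Let $t:=r/(2r-1)<1$. Young's inequality gives $|A|^{1/2}\le|\Psi|^r+|E|^{-t}$. In $R\cap\mathbb{C}_+$, the right-hand side is at most a constant times the sum of $1$, the Poisson integral of $|\Phi^+|^r$, and $\re(E/i)^{-t}$. Thus $|A|^{1/2}$ has a harmonic majorant. Moreover $A^+\ge0$ on $I_\delta$. After a conformal mapping, the above fact shows that $A$ extends to $R$, with $A(\bar z)=\overline{A(z)}$. The majorant also bounds $\iint_R|A|^{1/2}$ uniformly in $\zeta$. By subharmonicity, the functions $A$ form a normal family in $R$.

Let $\zeta_k\to\zeta$. Along a subsequence, $\vartheta_k$ converges weakly-$*$ to some $\vartheta_\infty$ with values in $[0,\pi]$, and $A_k\to A_\infty$. Then $\Psi=A_\infty\exp\cS(\vartheta_\infty\mathbf{1}_{I_\delta})$, with $A_\infty\ge0$ on $I_\delta$. Comparing boundary arguments gives $\vartheta_\infty=\vartheta$, and so $A_\infty=A$.

Finally, suppose that $A(x_*)>0$ at a point satisfying~\eqref{eq:max}. Then $E=\Psi/A$ is holomorphic near $x_*$, vanishes there, and has positive imaginary part above the axis. Hence $E'(x_*)>0$ and $\Psi'(x_*)>0$, a contradiction.\qed

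\begin{defi}
The set $G(\zeta)$ of points of \emph{firm contact} consists of the interior points of $Z$ at which $A\ne0$. It is empty if $p=0$.
\end{defi}

\begin{prop}
\label{pr:firm}
Let $\zeta_0\in\cK$.
\begin{itemize}
\item[(a)] The set $Z(\zeta_0)\setminus G(\zeta_0)$ is finite. At each of its points $x$ that is interior to $Z(\zeta_0)$, we have $\int_{x-\rho}^{x+\rho}p_0=O(\rho^2)$.
\item[(b)] Let $x_0\in G(\zeta_0)$. There are $c>0$ and an open interval $J\ni x_0$ such that every $\zeta\in\cK$ close enough to $\zeta_0$ satisfies $J\subset Z(\zeta)$ and:
\begin{equation}
\label{eq:nondeg}
\int_{J'}p\ge c\,|J'|^{1+1/r}\qquad\text{for every interval }J'\subset J.
\end{equation}
\end{itemize}
\end{prop}

\proof The real zeros of $A$ are isolated and have even order. Also $p=A\im E^+$, and $\im E^+$ is locally integrable. This proves~(a).

For~(b), choose $\rho$ such that $[x_0-3\rho,x_0+3\rho]\subset G(\zeta_0)$. For $\zeta$ near $\zeta_0$, the function $A$ is bounded below on this interval by a positive constant. Moreover, $Z(\zeta)$ meets both $\left]x_0-3\rho,x_0-2\rho\right[$ and $\left]x_0+2\rho,x_0+3\rho\right[$. A free interval meeting $[x_0-2\rho,x_0+2\rho]$ would be bounded and contain no zero of $A$, which is impossible. So $[x_0-2\rho,x_0+2\rho]\subset Z(\zeta)$. On this interval, \eqref{eq:sector} gives $|\vartheta-\frac\pi2|\le\theta$ and $p\ge A|E^+|\cos\theta$. As $2\theta<\pi/r$, Lemma~\ref{le:sector} bounds $\int_Jp^{-r}$, where $J:=\left]x_0-\rho,x_0+\rho\right[$. Now~\eqref{eq:nondeg} follows from H\"older's inequality $|J'|^{r+1}\le(\int_{J'}p)^r\int_{J'}p^{-r}$.\qed

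What will matter is that the exponent in~\eqref{eq:nondeg} is smaller than $2$.

\section{No motion without dissipation}
\label{sec:rigid}

A \emph{chain} is a finite sequence of states $\zeta_0,\dots,\zeta_n$, each of which solves the incremental problem from the preceding one. With $v_i:=w_i-w_{i-1}$, and in view of Theorem~\ref{th:reg}, this means:
\begin{equation}
\label{eq:chain}
q_iv_i+fp_i|v_i|=0\qquad\text{almost everywhere}.
\end{equation}
Testing~\eqref{eq:equil} for $\zeta_i$ with $\bu_i-\bu_{i-1}$ gives the energy balance:
\begin{gather}
\label{eq:energy}
\cE(\zeta_i)+d_i=\cE(\zeta_{i-1})-\langle\ell_i-\ell_{i-1},\bu_{i-1}\rangle,\\
d_i:=\tfrac12\|\bu_i-\bu_{i-1}\|^2+f\int p_i|v_i|+\int p_ih_{i-1}.\nonumber
\end{gather}
The three terms of $d_i$ are nonnegative. The \emph{cost} of the chain is $\sum_i\bigl(d_i+\|\ell_i-\ell_{i-1}\|_{\mathscr{L}}\bigr)$.

\begin{theo}
\label{th:rigid}
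For every $\varepsilon>0$, there is $\eta>0$ such that every chain in $\cK$ of cost at most $\eta$ satisfies $\|\bu_n-\bu_0\|\le\varepsilon$, whatever its number of steps.
\end{theo}

The rest of this section proves the theorem by contradiction. We are thus given $\varepsilon>0$ and a sequence of chains in $\cK$, indexed by $m$, whose costs tend to $0$ and whose end displacements are more than $\varepsilon$ apart. After extraction, the chains, viewed as subsets of $\cK$, converge in the Hausdorff distance to a compact set $K$ with more than one point. Their steps tend to $0$ uniformly, so $K$ is connected. All the states of $K$ have the same load. By~\eqref{eq:energy}, they have \emph{the same energy}.

A \emph{subchain} is a block of consecutive states. Suppose that one subchain is chosen for each $m$ in a subsequence. After further extraction, these subchains converge to a compact connected set $K'\subset K$, and their first and last states converge to some $\zeta^\flat,\zeta^\sharp$. We call $K'$ a \emph{limit path}, with ends $\zeta^\flat$ and $\zeta^\sharp$. No continuous parametrization of $K'$ is assumed.

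\subsection{Points of firm contact do not move}
\label{sec:frozen}

\begin{prop}
\label{pr:frozen}
Let $K'$ be a limit path with ends $\zeta^\flat,\zeta^\sharp$. If $x_0\in G(\zeta)$ for all $\zeta\in K'$, then $w^\flat(x_0)=w^\sharp(x_0)$.
\end{prop}

\proof By Proposition~\ref{pr:firm} and the compactness of $K'$, there are $\rho_0,c>0$ with the following property. For $m$ large, all the states of the $m$-th subchain satisfy $h=0$ and~\eqref{eq:nondeg} on $[x_0-3\rho_0,x_0+3\rho_0]$. They therefore satisfy~\eqref{eq:local} on $J:=[x_0-2\rho_0,x_0+2\rho_0]$, with $b$ bounded in $C^1(J)$. For $M>0$ and $\xi\in J_0:=[x_0-\rho_0/2,x_0+\rho_0/2]$, set:
\[
W_i(\xi):=\max_{x\in J}\Bigl\{w_i(x)-\frac M2(x-\xi)^2\Bigr\}.
\]
The $w_i$ are uniformly bounded. So, for $M$ large, all the maximizers lie within $\rho_0$ of $x_0$. The constants below do not depend on $i$ or $m$.

\step{1}{Semiconvexity in the slip zone.}
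Let $O_i$ be the set of interior points of $J$ where $v_i>0$. It is open. The function $q_i+fp_i$ is nonnegative, and it vanishes almost everywhere on $O_i$. By~\eqref{eq:NtD}, $h_i'=0$ and~\eqref{eq:local}, we have on $O_i$:
\[
\cH(q_i+fp_i)=w_i'+\beta(1+f^2)p_i-a_2-fa_1=\frac{1+\beta^2f^2}{1-\beta^2}\,w_i'+\tilde b,
\]
where $\tilde b$ is bounded in $C^1(J)$. The Hilbert transform of a nonnegative function is smooth outside its support, with nonnegative derivative. Hence $w_i\in C^2(O_i)$ and $w_i''\ge-C$ on $O_i$. By~\eqref{eq:local}, $p_i$ is continuous on $O_i$.

\step{2}{The pressure at a maximizer.}
Let $X_i$ be the set of points $x\in O_i$ that are maximizers for some $\xi\in J_0$. It is closed in $O_i$. At such a point, $\xi=\Xi(x):=x-w_i'(x)/M$ and $w_i''(x)\le M$. Therefore:
\begin{equation}
\label{eq:jac}
0\le\Xi'\le1+C/M\qquad\text{on }X_i .
\end{equation}
Moreover, $w_i(x+\rho)-w_i(x)\le\rho w_i'(x)+M\rho^2/2$ for $0<\rho\le\rho_0$. Integrating~\eqref{eq:local} and using~\eqref{eq:nondeg}, we get:
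\[
c\rho^{1+1/r}\le\int_x^{x+\rho}p_i\le\rho\,p_i(x)+C(1+M)\rho^2 .
\]
Since $r>1$, a small choice of $\rho$ gives $p_i\ge c_M>0$ on $X_i$.

\step{3}{Summation.}
Suppose that $W_i(\xi)>W_{i-1}(\xi)$, and let $x$ be a maximizer for $W_i(\xi)$. Then $W_i(\xi)-W_{i-1}(\xi)\le v_i(x)$. So $x\in X_i$ and $\xi=\Xi(x)$. The area formula, \eqref{eq:jac} and Step~2 give:
\[
\int_{J_0}(W_i-W_{i-1})^+\le\int_{X_i}v_i\,|\Xi'|\le C_M\int p_i|v_i| .
\]
Sum over the subchain and let $m\to\infty$. The right-hand side tends to $0$, so $W^\sharp\le W^\flat$ on $J_0$. Letting $M\to\infty$ gives $w^\sharp\le w^\flat$ on $J_0$.

The opposite inequality is obtained in the same way from $\min_{x\in J}\{w_i(x)+\frac M2(x-\xi)^2\}$. In Step~1, the nonpositive function $q_i-fp_i$ gives $w_i''\le C$ where $v_i<0$. In Step~2, one integrates over $[x-\rho,x]$.\qed

\subsection{A state with a stable contact pattern}

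\begin{prop}
\label{pr:pattern}
There are a state $\bar\zeta\in K$, a neighborhood $\mathscr{U}$ of $\bar\zeta$ in $K$, and continuous functions $\xi_1<\dots<\xi_N$ on $\mathscr{U}$, such that $Z(\zeta)\setminus G(\zeta)=\{\xi_1(\zeta),\dots,\xi_N(\zeta)\}$. Each interval $\left]\xi_j(\zeta),\xi_{j+1}(\zeta)\right[$ is either contained in $G(\zeta)$ for all $\zeta\in\mathscr{U}$, or free for all $\zeta\in\mathscr{U}$.
\end{prop}

\proof At most one state of $K$ has $p=0$. We remove it, and work in the remaining nonempty open subset of $K$. There, $h$ cannot vanish on an open interval of $I\setminus Z$, since $\Psi$, and hence $p$, would then vanish identically.

Let $n(\zeta)$ be the number of components of $Z(\zeta)$. Consecutive components are separated by points where $h>0$. For nearby states, $h$ is still positive at these points, and $p$ still charges each of the regions they delimit. So $n$ is lower semicontinuous. By Baire's theorem, it is bounded on a nonempty open set. It is then constant on the open subset $\mathscr{U}_1$ where it takes its largest value.

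The ends of the components are continuous on $\mathscr{U}_1$. Indeed, let $\zeta_k\to\zeta$ in $\mathscr{U}_1$. For $k$ large, $Z(\zeta_k)$ has exactly one component in each of the regions just described. Any limit of these intervals contains the corresponding component of $Z(\zeta)$, because $p_k\rightharpoonup p$. It cannot be larger, because $h$ vanishes on it.

Choose $\zeta_1\in\mathscr{U}_1$ and an open rectangle $R'$, symmetric about the real axis, with $\overline I\subset R'\Subset R$ and such that the function $A$ of $\zeta_1$ has no zero on $\partial R'$. Let $\Pi(\zeta)$ consist of the zeros of $A$ in $R'$ and the ends of the components of $Z(\zeta)$. By Proposition~\ref{pr:factor} and Hurwitz's theorem, on an open neighborhood of $\zeta_1$ the set $\Pi(\zeta)$ has bounded cardinality and is continuous for the Hausdorff distance. Let $\bar\zeta$ maximize its cardinality there.

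For $\zeta$ near $\bar\zeta$, there is exactly one point of $\Pi(\zeta)$ near each point of $\Pi(\bar\zeta)$, and it depends continuously on $\zeta$. As $\Pi(\zeta)$ is invariant under conjugation, real points stay real. Nonreal points stay nonreal, and ends of components stay ends of components. The other real points stay either in the interior of $Z$ or outside $Z$. The $\xi_j$ are the points of $\Pi$ that belong to $Z$.\qed

\subsection{End of the proof of Theorem~\ref{th:rigid}}
\label{sec:edges}

Choose $d\in\left]0,\delta\right[$ and a closed ball $\mathscr{B}\subset\mathscr{U}$ of $K$, centered at $\bar\zeta$, such that the sets $\xi_j(\mathscr{B})$ have diameter at most $d/8$ and lie at mutual distance at least $d$. Extend each $\xi_j$ from $\mathscr{B}$ to a continuous function on $\cK$. Let $\omega>0$ be smaller than $\varepsilon/2$ and than the radius of $\mathscr{B}$. From now on, the constants $C$ may depend on $d$ and $N$, but \emph{not on $\omega$}.

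\step{1}{Reduction to the swept set.}
Pick a state in each chain so that these states converge to $\bar\zeta$. Starting from it, follow the chain, forward or backward, up to the first state with $\|\bu-\bar\bu\|\ge\omega$. This is possible in at least one direction, because $\omega<\varepsilon/2$. After extraction, we obtain a limit path $K_\omega\subset\mathscr{B}$ whose ends are $\bar\zeta$ and some $\zeta^*$, with:
\[
\|\bu^*-\bar\bu\|=\omega,\qquad\|\bu-\bar\bu\|\le\omega\ \text{ on }K_\omega .
\]
The sets $Y_j:=\xi_j(K_\omega)$ are intervals. Their largest length $e(\omega)$ tends to $0$ with $\omega$. Let $Y$ be their union. A point of $Z(\bar\zeta)\setminus Y$ is in firm contact for every state of $K_\omega$. By Proposition~\ref{pr:frozen}, $w^*=\bar w$ at such a point.

The states $\zeta^*$ and $\bar\zeta$ have the same load and the same energy. By~\eqref{eq:equil}:
\[
0=\cE(\zeta^*)-\cE(\bar\zeta)=\tfrac12\omega^2+\int\bar p\,h^*+\int\bar q\,(w^*-\bar w).
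\]
Therefore:
\begin{equation}
\label{eq:key}
\tfrac12\omega^2\le f\int_Y\bar p\,|w^*-\bar w|\le C\omega\,\|\bar p\,\mathbf{1}_Y\|_{H^{-1/2}}.
\end{equation}
We are going to prove that:
\begin{equation}
\label{eq:Frostman}
\int_J\bar p\le C\omega\,|J|^{1/2}\qquad\text{for every $j$ and every interval }J\subset Y_j .
\end{equation}
This will end the proof. Indeed, the measure $\nu:=\bar p\,\mathbf{1}_Y$ then has mass at most $C\omega\,e(\omega)^{1/2}$, and:
\[
\int\log\frac4{|x-y|}\dd\nu(y)=\int_0^4\nu([x-\rho,x+\rho])\,\frac{{\rm d}\rho}\rho\le C\omega\qquad(x\in\overline I).
\]
Hence $\|\nu\|_{H^{-1/2}}^2\le C\iint\log\frac4{|x-y|}\dd\nu\dd\nu\le C\omega^2e(\omega)^{1/2}$. This contradicts~\eqref{eq:key} for small $\omega$.

\step{2}{First passage through a point.}
Fix $j$, and set $\bar\xi:=\xi_j(\bar\zeta)$ and $\xi^+:=\max Y_j$. It is enough to prove~\eqref{eq:Frostman} for $J\subset[\bar\xi,\xi^+]$. The other half of $Y_j$ is treated by the reflection $(x,w,q)\mapsto(-x,-w,-q)$. We may assume that the interval to the right of $\xi_j$ is in firm contact, since otherwise $\bar p=0$ on $[\bar\xi,\xi^+]$.

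Let $x\in\left]\bar\xi,\xi^+\right[$. Follow the subchains of Step~1 from the same starting states, and stop at the first state where the extended function $\xi_j$ is at least $x$. After extraction, we obtain a limit path contained in $K_\omega$, on which $\xi_j\le x$. Its ends are $\bar\zeta$ and a state $\zeta^x$ with $\xi_j(\zeta^x)=x$. The interval $\left]x,x+d\right[$ is in firm contact for all its states. By Proposition~\ref{pr:frozen}:
\begin{equation}
\label{eq:ahead}
w^x=\bar w\quad\text{and}\quad h^x=\bar h=0\qquad\text{on }\left]x,x+d\right[.
\end{equation}

\step{3}{The case where $\xi_j$ is interior to the contact zone.}
Here $h^x=\bar h=0$ on $\left]x-d,x+d\right[$. By~\eqref{eq:local} and~\eqref{eq:ahead}, $|p^x-\bar p|\le C\omega$ on $\left]x,x+d/2\right[$. By Proposition~\ref{pr:firm}(a), the average of $p^x$ over $[x,x+\rho]$ tends to $0$ with $\rho$. So $\bar p(x)\le C\omega$ whenever $x$ is a Lebesgue point of $\bar p$. This gives~\eqref{eq:Frostman}.

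\step{4}{The case where $\xi_j$ is an edge.}
Here the interval to the left of $\xi_j$ is free. Set $\bar T:=\bar p+i\bar q$ (the bar refers to $\bar\zeta$, not to conjugation), $T^x:=p^x+iq^x$ and $T:=T^x-\bar T$. Then $\|T\|_{H^{-1/2}}\le C\omega$. On $\left]x-d,x\right[$, we have $T=-\bar T$, and this function vanishes outside $[\bar\xi,x]$. We assume that the Hardy--Littlewood maximal function of $\bar p$ is finite at $x$, which holds for almost every $x$.

In the disc $|z-x|<d$, off the real axis, define:
\[
U:=\cS T+(a_1^x-\bar a_1)+i(a_2^x-\bar a_2).
\]
The $H^{1/2}$ norm of $y\mapsto1/(y-z)$ is at most $C/|\im z|$, so $|U(z)|\le C\omega/|\im z|$. By~\eqref{eq:NtD}:
\[
U^+-U^-=2iT,\qquad(1-\beta)U^++(1+\beta)U^-=2\bigl(h^x-\bar h+i(w^x-\bar w)\bigr)'.
\]
The last expression vanishes on $\left]x,x+d\right[$, by~\eqref{eq:ahead}. Set:
\[
\kappa:=\frac1{2\pi}\log\frac{1-\beta}{1+\beta},\qquad X(z):=(x-z)^{1/2+i\kappa},
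\]
with the principal branch. On the cut $\left]x,+\infty\right[$, we have $X^+/X^-=-e^{2\pi\kappa}=-\frac{1-\beta}{1+\beta}$. Hence $XU$ has no jump across $\left]x,x+d\right[$, and its jump across $\left]x-d,x\right[$ is $-2iX\bar T$. The boundary values are attained in $L^r$. By Morera's theorem, the function:
\[
Q(z):=X(z)U(z)+\frac1\pi\int_{\bar\xi}^x\frac{X(y)\bar T(y)}{y-z}\dd y
\]
is holomorphic in the whole disc.

Let $|z-x|=d/2$. The integral in $Q$ is the pairing of $-T$ with $\varphi(y)(x-y)_+^{1/2+i\kappa}/(y-z)$, where $\varphi$ is a smooth cutoff equal to $1$ for $|y-x|\le d/8$ and to $0$ for $|y-x|\ge d/4$. This test function is bounded in $H^{1/2}$, so the integral is $O(\omega)$. On the same circle, $|(z-x)^2-d^2/4|=d\,|\im z|$. The maximum principle applied to $((z-x)^2-d^2/4)Q(z)$ therefore gives $|Q(x)|\le C\omega$.

Now let $z=x+it$ with $t\to0+$. Since $x\in I$ is the left end of a component of $Z(\zeta^x)$, estimate~\eqref{eq:Dini} shows that $\cS T^x(z)$ stays bounded. By the assumption on the maximal function, $\cS\bar T(z)=O(\log(1/t))$ and $\bar T(y)|x-y|^{-1/2}$ is integrable. So $X(z)U(z)\to0$, and dominated convergence applies to the integral. We conclude that, for almost every $x\in\left]\bar\xi,\xi^+\right[$:
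\[
|k(x)|\le C\omega,\qquad\text{where }\ k(x):=\int_{\bar\xi}^x(x-y)^{-1/2+i\kappa}\,\bar T(y)\dd y .
\]
The state $\zeta^x$ no longer appears in this estimate. We invert the Abel transform by Fubini's theorem and the Beta integral:
\[
\frac\pi{\cosh\pi\kappa}\int_{\bar\xi}^b\bar T=\int_{\bar\xi}^b(b-x)^{-1/2-i\kappa}\,k(x)\dd x\qquad(\bar\xi\le b\le\xi^+).
\]
By scaling, $\int_\R\bigl|(t+\rho)_+^{-1/2-i\kappa}-t_+^{-1/2-i\kappa}\bigr|\dd t=C\rho^{1/2}$. Hence $|\int_J\bar T|\le C\omega|J|^{1/2}$ for every interval $J\subset[\bar\xi,\xi^+]$. Taking the real part gives~\eqref{eq:Frostman}, and Theorem~\ref{th:rigid} is proved.\qed

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

\subsection{Convergence of the time-stepping scheme}

For $m\ge1$, let $s_i^m:=iS/m$. Theorem~\ref{th:incr} provides a chain $\zeta_i^m=(\bu_i^m,\ell(s_i^m))$, $0\le i\le m$, starting from $\bu_0$. Summing~\eqref{eq:energy} gives:
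\begin{equation}
\label{eq:sum}
\cE(\zeta_i^m)+\sum_{j\le i}d_j^m=\cE(\zeta_0^m)-\sum_{j\le i}\bigl\langle\ell(s_j^m)-\ell(s_{j-1}^m),\bu_{j-1}^m\bigr\rangle .
\end{equation}
As $\ell$ has bounded variation, it follows that $\max_i\|\bu_i^m\|^2\le C(1+\max_i\|\bu_i^m\|)$. So all the chains lie in one set $\cK$, and the sums $\sum_jd_j^m$ are bounded. The new clock is the elapsed time plus the dissipated energy:
\[
\tau_i^m:=s_i^m+\sum_{j\le i}d_j^m .
\]
The variation of $\ell$ on $[0,s]$ is a continuous function of $s$. The cost of a subchain is therefore small whenever its duration on the new clock is small. By Theorem~\ref{th:rigid}, there is a modulus of continuity $\varpi$, independent of $m$, such that:
\begin{equation}
\label{eq:equi}
\|\bu_j^m-\bu_i^m\|\le\varpi(\tau_j^m-\tau_i^m),\qquad0\le s_j^m-s_i^m\le\tau_j^m-\tau_i^m\qquad(i\le j).
\end{equation}

The sets $\{(\tau_i^m,s_i^m,\bu_i^m)\}_i$ lie in a fixed compact set. A subsequence converges in the Hausdorff distance. By~\eqref{eq:equi}, the limit is the graph of a continuous map $\tau\mapsto(s(\tau),\bu(\tau))$ over a compact set $\Theta\ni0$. Let $\bar\tau:=\max\Theta$. The functions $s(\tau)$ and $\tau-s(\tau)$ are nondecreasing, with $s(0)=0$, $s(\bar\tau)=S$ and $\bu(0)=\bu_0$.

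Let $\left]\tau',\tau''\right[$ be a component of $[0,\bar\tau]\setminus\Theta$. Its ends are limits of consecutive points $\tau^m_{i-1},\tau^m_i$, so $s(\tau')=s(\tau'')$. The tractions converge weakly in $L^r$ and the displacements converge uniformly. Hence~\eqref{eq:chain} passes to the limit, and $\zeta(\tau'')$ solves the incremental problem from $\zeta(\tau')$.

Extend $s$ and $\bu$ as constants on each such $\left[\tau',\tau''\right[$. Then $s$ is continuous, and $\bu$ is right-continuous with left limits. It can jump only at the points $\tau''$. Conditions~(i) and~(iii) of Definition~\ref{de:evol} hold.

The last sum in~\eqref{eq:sum} converges to the Stieltjes integral in the definition of $\cD$. To see this, group its terms according to a finite subdivision by points of $\Theta$, each cell of which is either shorter than $\eta$ or a component of the complement of $\Theta$. By~\eqref{eq:equi}, the error in the limit is at most $C\varpi(\eta)$ times the variation of $\ell$. Thus $\cD(\tau)=\tau-s(\tau)$ on $\Theta$, and $\cD$ is constant on each $\left[\tau',\tau''\right[$. So $\cD$ is nondecreasing, and~\eqref{eq:modulus} follows from~\eqref{eq:equi}.

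\subsection{The barrier condition}

Let $z\in H^{1/2}(\R)+\R$, and let $\phi$ be a nondecreasing Lipschitz function such that $\phi(z)$ has compact support. Then $\langle z',\phi(z)\rangle=0$, as is seen by smooth approximation. Therefore:
\begin{equation}
\label{eq:MP}
\bigl\langle L_\pm z,\phi(z)\bigr\rangle=\frac1{2\pi(1-\beta^2)}\iint\frac{\bigl(z(x)-z(y)\bigr)\bigl(\phi(z(x))-\phi(z(y))\bigr)}{(x-y)^2}\dd x\dd y\ge0,
\end{equation}
with equality only if $\phi(z)=0$. The friction coefficient has dropped out.

Let $B$ be an upper barrier on $J\times[\tau_1,\tau_2]$. We may assume that $\tau_1,\tau_2\in\Theta$, by replacing each with the last point of $\Theta$ that does not exceed it. Choose $i_m\le j_m$ with $\tau^m_{i_m}\to\tau_1$ and $\tau^m_{j_m}\to\tau_2$. The corresponding subchains converge to $\{\zeta(\tau)\mid\tau_1\le\tau\le\tau_2\}$ in the Hausdorff distance.

Fix $\varepsilon>0$, and set $B_\varepsilon:=B+\varepsilon(1+\chi)$. We have $L_+1=0$. On $I$, we have $\chi'=0$ and $|D|\chi(x)=\frac1\pi\int\frac{1-\chi(y)}{(x-y)^2}\dd y\ge c>0$. The maps $\zeta\mapsto w$ and $\zeta\mapsto b_+|_J$ are uniformly continuous on $\cK$ for the uniform norm. Hence, for $m$ large and $i_m\le i\le j_m$, and dropping the superscript $m$:
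\[
w_{i_m}\le B_\varepsilon\ \text{ on }\R,\qquad w_i\le B_\varepsilon\ \text{ on }\R\setminus J,\qquad L_+B_\varepsilon+b_+(\zeta_i)\ge0\ \text{ in }J .
\]
Suppose that $w_{i-1}\le B_\varepsilon$, and let $z:=w_i-B_\varepsilon$. By~\eqref{eq:Lpm}, $L_+z\le q_i+fp_i$ in $J$. The function $\max(z,0)$ vanishes outside $J$, so it is a limit in $H^{1/2}(\R)$ of nonnegative functions of $C_c^\infty(J)$. Where it is positive, we have $w_i>w_{i-1}$, and so $q_i+fp_i=0$. Hence $\langle L_+z,\max(z,0)\rangle\le0$, and~\eqref{eq:MP} gives $z\le0$.

By induction, $w_i\le B_\varepsilon$ for $i_m\le i\le j_m$. Letting $m\to\infty$, and then $\varepsilon\to0$, we obtain $w(\tau)\le B$ on $[\tau_1,\tau_2]$. Lower barriers are treated in the same way. This proves~(iv).

\subsection{The pointwise Coulomb law}

Fix $\tau<\bar\tau$ and open intervals $J'\Subset J\Subset I$. Let $\gamma:=q(\tau)+fp(\tau)\ge0$, and let $\eta>0$. The form $\langle L_+\cdot,\cdot\rangle$ is continuous and coercive on the functions of $H^{1/2}(\R)$ that vanish outside $J$. By the Lions--Stampacchia theorem~\cite{LS}, there is such a function $\psi_\eta\ge0$ for which:
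\[
\langle L_+\psi_\eta,\psi-\psi_\eta\rangle\ge\int_J(\eta-\gamma)(\psi-\psi_\eta)
\]
for all nonnegative $\psi$ in the same space. In particular, $L_+\psi_\eta\ge\eta-\gamma$ in $J$. Take $\psi=\psi_\eta-\min(\psi_\eta,t)$ with $t>0$. By~\eqref{eq:MP}, $\int_J(\eta-\gamma)\min(\psi_\eta,t)\ge0$. Dividing by $t$ and letting $t\to0$ gives:
\begin{equation}
\label{eq:small}
\int_{\{\psi_\eta>0\}}\gamma\le\eta\,|J| .
\end{equation}

Let $\varphi\ge0$ be smooth, equal to $0$ on $J'$ and to $1$ outside $J$. Choose $\varepsilon>0$ such that $\varepsilon|L_+\varphi|\le\eta/2$. By right-continuity, there is $e>0$ such that $|w(\tau')-w(\tau)|\le\varepsilon$ on $\R$ and $|b_+(\tau')-b_+(\tau)|\le\eta/2$ on $J$, for all $\tau'\in[\tau,\tau+e]$. The function $B:=w(\tau)+\psi_\eta+\varepsilon\varphi$ satisfies:
\[
L_+B+b_+(\tau')=\gamma+L_+\psi_\eta+\varepsilon L_+\varphi+b_+(\tau')-b_+(\tau)\ge0\qquad\text{in }J.
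\]
It is therefore an upper barrier on $J\times[\tau,\tau+e]$. By~(iv), and since $w$ is continuous in space, every Lebesgue point $x\in J'$ of $\psi_\eta$ satisfies:
\[
\forall\tau'\in[\tau,\tau+e],\qquad w(\tau',x)\le w(\tau,x)+\psi_\eta(x).
\]

Let $\eta$ run through a sequence tending to $0$. By~\eqref{eq:small}, almost every $x\in J'$ with $\gamma(x)>0$ satisfies $\psi_\eta(x)=0$ for some $\eta$ in the sequence. Since $J'$ is arbitrary, at almost every point of $I$ where $q(\tau)+fp(\tau)>0$, we have $w(\tau',x)\le w(\tau,x)$ on a right neighborhood of $\tau$. Lower barriers give the opposite inequality at almost every point where $q(\tau)-fp(\tau)<0$. Together, these two statements are condition~(ii). The proof of Theorem~\ref{th:main} is complete.\qed

\end{document}
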